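\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathrm{T}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Factorial divergence for Nahm sums]{Factorial Divergence of the Asymptotic Series of Nahm Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the asymptotic series of any Nahm sum at $q=1$ is either a rational function of a root of $q$, or divergent of Gevrey order exactly one. In the first case the associated element of the Bloch group is torsion. Thus the theorem of Calegari, Garoufalidis and Zagier on Nahm's conjecture remains true when modularity is weakened to the convergence of this one series. The same dichotomy holds at every nondegenerate complex solution of Nahm's equations, for an arbitrary rational symmetric matrix. The proof transfers the zeros of an auxiliary function $p$-adically between roots of unity, and uses a recurrence property of a graph on the squarefree integers.
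\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Write $(a;q)_n=\prod_{k=0}^{n-1}(1-aq^k)$ and $q=e^h$. As $h\to0^-$, the first Rogers--Ramanujan series satisfies
\begin{align}\label{RR}
\sum_{n=0}^\infty\frac{q^{n^2}}{(q;q)_n}\sim\sqrt{\frac{5+\sqrt5}{10}}\;e^{-\pi^2/(15h)}\,e^{h/60}
\end{align}
to all orders in $h$. The expansion has this closed form because the series is modular. For a general $q$-hypergeometric series, the factor $e^{h/60}$ is replaced by a formal power series in $h$. In this paper we ask how fast its coefficients grow, and what follows if they grow slowly.

Let $A$ be a positive definite symmetric $r\times r$ matrix with rational entries, $B\in\Q^r$ and $C\in\Q$. Nahm's problem \cite{Nahm} asks when the sum
\begin{align}
f_{A,B,C}(q)=\sum_{m\in\Z_{\ge0}^r}\frac{q^{\frac12m^\TT Am+m^\TT B+C}}{(q;q)_{m_1}\cdots(q;q)_{m_r}}
\end{align}
is modular. Nahm's equations $1-z_i=\prod_jz_j^{A_{ij}}$ have a unique solution $z\in(0,1)^r$. It defines an element $\xi_A=\sum_i[z_i]$ of the Bloch group of a number field. It is known \cite{Zagier,VZ} that
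\begin{align}\label{asymp}
f_{A,B,0}(e^h)\sim e^{-\Lambda/h}\,\Phi(h),\qquad \Phi(h)=\sum_{j=0}^\infty a_jh^j\qquad(h\to0^-).
\end{align}
Here the $a_j$ are algebraic, $\Lambda=\sum_i\mathcal L(1-z_i)$, and $\mathcal L(x)=\Li_2(x)+\frac12\log x\log(1-x)$.

Many Nahm sums have been shown to be modular by means of Rogers--Ramanujan type identities. Recent instances are the sums for the inverse Cartan matrix of type $D_r$, treated by Wang and Wang \cite{WW}, and the tadpole sums, treated by Chern, Tran and Wakhare \cite{CTW}. In the opposite direction the main tool is \eqref{asymp}, since modularity forces $\Phi(h)=a_0e^{-Ch}$. Zagier \cite{Zagier} settled the rank one case in this way. For rank two see \cite{VZ,HB}. In arbitrary rank, Calegari, Garoufalidis and Zagier \cite{CGZ} proved that modularity implies that $\xi_A$ is torsion. Their argument uses modularity to control the expansions at infinitely many roots of unity.

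Outside the modular case, series such as $\Phi$ are expected to diverge factorially. This has been observed for the closely related series of complex Chern--Simons theory, and it underlies the resurgence conjectures about them (see e.g., \cite{GGM,GSWZ}). For the $q$-Pochhammer symbol it can be read off from explicit formulas (see e.g., \cite{AM}). We know of no earlier general lower bound for the coefficients $a_j$. We prove that there are only two possibilities.

\begin{theorem}\label{thm-main-1}
For every positive definite $A$ and every $B$ as above, exactly one of the following holds.
\begin{enumerate}
\item[(i)] $\Phi(h)$ is a rational function of $e^{h/M}$ for some positive integer $M$. In this case $\xi_A$ is torsion, and so $\Lambda\in\pi^2\Q$.
\item[(ii)] $\displaystyle\limsup_{j\to\infty}\frac{\log|a_j|}{j\log j}=1$.
\end{enumerate}
As a consequence, if $\Phi$ has a positive radius of convergence, or merely $a_j=O(j!^{\beta})$ for some $\beta<1$, then $\xi_A$ is torsion.
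\end{theorem}

Since a modular Nahm sum has a convergent $\Phi$, this contains the theorem of \cite{CGZ} just quoted. (Our proof uses their results on the cyclic quantum dilogarithm.) For example, (ii) holds for the generating function $\sum_nq^{gn(n-1)/2+n}/(q;q)_n$ of partitions with gaps at least $g$, for every $g\ge3$. Indeed, if $[z]$ were torsion, then $z$ would be totally real. As $x^g+x-1$ has at most two real roots, $z$ and $1-z$ would be quadratic units, which forces $g=2$.

Neither the positivity of $A$ nor the choice of the real solution is needed. Let $A$ be any rational symmetric matrix, $B\in\Q^r$ and $\omega\in\{\pm1\}^r$. Let $d$ be an even positive integer such that $\frac d2A$ and $dB$ are integral. Products and powers of vectors are taken componentwise, $y^{dA}$ is the vector with entries $\prod_jy_j^{dA_{ij}}$, and $y^{dB}=\prod_jy_j^{dB_j}$. We call $y\in(\C^\times)^r$ a \emph{nondegenerate solution} if $z=y^d$ satisfies
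\begin{align}\label{Nahm-eq}
1-z=\omega\,y^{dA},\qquad \delta:=\det\big(\diag(z)+A\diag(1-z)\big)\ne0.
\end{align}
Up to a nonzero factor $\delta$ is the Jacobian, so $y$ is algebraic. Formal Gaussian integration attaches to $y$ a series $\Phi_y(h)$, given in \eqref{Phi-def} below.

\begin{theorem}\label{thm-main-2}
The dichotomy of Theorem \ref{thm-main-1} holds for the series $\Phi_y$ of every nondegenerate solution $y$, with $\xi_A$ replaced by $\sum_i[z_i]$ and the assertion on $\Lambda$ omitted. In particular, $\Phi_y$ satisfies \emph{(ii)} whenever $\operatorname{Im}z_i>0$ for all $i$.
\end{theorem}

The last condition is the one satisfied by the shapes of a geometric ideal triangulation of a hyperbolic three-manifold. See \cite{GSWZ} for the connection between Nahm's equations and perturbative invariants of knots.

These theorems do not characterize modularity. For $A=1$ the class $\xi_A$ is torsion. Then $B=1$ gives a nonmodular sum of type (i), with $\Phi(h)=e^{h/48}/(1+e^{h/2})$, while $B=1/3$ gives a sum of type (ii). Also, (ii) determines the Gevrey order but does not locate any singularity of the Borel transform.

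The proof starts from a construction of Garoufalidis, Scholze, Wheeler and Zagier \cite{GSWZ}. For integral $A$, they showed that the products $\Phi(kh)^k\Phi(-h)$ are integral and glue $p$-adically to similar series at other roots of unity. We give a direct proof of the version we need for rational $A$ and $B$, and add growth estimates that are uniform in the root of unity. The main new step is Proposition \ref{prop-key}. There the product formula turns out to be exactly balanced for Gevrey order one, so that a saving at a single complex embedding already forces an algebraic relation.

Section \ref{sec-pre} contains the results we quote, a convergence lemma, and the expansions at roots of unity. Theorems \ref{thm-main-1} and \ref{thm-main-2} are proved in Section \ref{sec-proof}.

\section{Preliminaries}\label{sec-pre}

From now on $C$ denotes a positive constant which may change from line to line, and $p$ denotes a prime. For a root of unity $\zeta$ of order $n$ put
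\[
D_\zeta(x)=\prod_{a=1}^{n-1}(1-\zeta^ax)^a .
\]
We quote three results. In the first and the third, $K$ is a number field.

\begin{lemma}[{\cite[Corollary 1]{DZ}}]\label{lem-DZ}
Let $K^c$ be the field generated over $K$ by all roots of unity, and let $P\in K^c[x,Y]$ have positive degree in $Y$. If $P(x^l,Y)$ is irreducible over $K^c$ for all $l\ge1$, then $P(\zeta,Y)$ is irreducible in $K^c[Y]$ for all but finitely many roots of unity $\zeta$.
\end{lemma}

\begin{lemma}[{\cite{AB}}]\label{lem-AB}
If $\psi\in\C[[x]]$ satisfies a nontrivial linear equation over $\C(x)$ for each of the substitutions $x\mapsto x^3$ and $x\mapsto x^5$, then $\psi$ is rational.
\end{lemma}

\begin{lemma}[{\cite[Theorem 1.2, Lemma 2.4, Proposition 2.5]{CGZ}}]\label{lem-CGZ}
The Bloch group $\mathcal B(K)$ is finitely generated. Let $p$ be large in terms of $K$, let $\zeta$ have order $p$, and let $H$ be generated over $K(\zeta)$ by the $p$-th roots of all elements of $K$. If $\xi=\sum_i[X_i]\in\mathcal B(K)$, $w_i^p=X_i$, and $\prod_iD_\zeta(w_i)\in H^{\times p}$, then $\xi\in p\,\mathcal B(K)$.
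\end{lemma}

The next lemma is of Maillet type. Compare \cite{Zhang}.

\begin{lemma}\label{lem-Maillet}
Let $W\in\C[[h]]$ satisfy $|[h^j]W|\le C^{j+1}j!$. If the series $W(2^ih)$, $i\ge0$, are algebraically dependent over the ring of convergent power series, then $W$ converges.
\end{lemma}

\begin{proof}
Choose a relation $P(h,W(h),W(h/2),\dots,W(h/2^m))=0$ of least total degree in the last $m+1$ arguments. After rescaling $h$, the argument $W(h)$ really occurs. By minimality, the derivative of $P$ in that argument does not vanish along $W$. Let $e$ be its order in $h$.

Write $W=W_0+h^{e+1}Y$, where $W_0$ is a polynomial and $Y=\sum_{j\ge1}b_jh^j$. Taylor's formula gives
\begin{align}\label{eq-Y}
Y(h)=\alpha_0(h)+\sum_{i=1}^m\alpha_i(h)Y(h/2^i)+hP_1\big(h,Y(h),\dots,Y(h/2^m)\big).
\end{align}
Here the $\alpha_i$ are convergent Laurent series with poles of order at most $e$, and $P_1$ is a polynomial with convergent coefficients.

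Suppose that $Y$ diverges. For $\gamma>0$ let $R$ be the least number such that
\[
|b_j|\le M_j:=R^je^{\gamma j^2}/j^2\qquad(j\ge1).
\]
By the growth hypothesis, equality holds at some index $J$, and $R\le CJ$. As $\gamma\to0$ we have $R\to\infty$, and hence $J\to\infty$.

Take the coefficient of $h^J$ in \eqref{eq-Y}. The first term contributes $O(C^J)$. The sum contributes
\[
O\big((R/2)^{J+e}e^{\gamma(J+e)^2}\big)=O\big(M_JJ^{e+2}2^{-J}e^{\gamma(2eJ+e^2)}\big).
\]
Bounds of the form $O(R^je^{\gamma j^2}/(j+1)^2)$ are preserved under products, with constants independent of $R$ and $\gamma$. So the last term contributes $O(M_J/R)$. Thus $M_J=o(M_J)$, which is absurd.
\end{proof}

We now turn to the expansions at roots of unity. Fix $A,B,d,\omega$ as in Theorem \ref{thm-main-2}. Put $Q(m)=\frac12m^\TT Am+m^\TT B$ and
\[
F(t;q)=\sum_{m\in\Z_{\ge0}^r}\frac{q^{Q(m)}t_1^{m_1}\cdots t_r^{m_r}}{(q;q)_{m_1}\cdots(q;q)_{m_r}}\in\Q(q^{1/d})[[t]].
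\]
Let $\zeta$ have order $n$ prime to $d$. Fractional powers of $\zeta$ are taken in the group generated by $\zeta$. We write $q=\zeta e^h$ and $q^{1/d}=\zeta^{1/d}e^{h/d}$. If $\mathsf B_j$ is the $j$-th Bernoulli polynomial, then
\begin{align}\label{Poch}
\log\frac1{(w;q)_\infty}=\sum_{l\ge1}\frac{w^l}{l(1-q^l)}
=-\sum_{j\ge0}\frac{(nh)^{j-1}}{j!}\sum_{a=0}^{n-1}\mathsf B_j\Big(\frac an\Big)\Li_{2-j}(\zeta^aw).
\end{align}

Consider vectors of variables $t$ and $\eta$, and put
\begin{align}\label{variables}
y=\eta^n,\quad\theta=\eta^d,\quad z=y^d=\theta^n,\quad w=t\eta^{dA},\qquad\text{subject to}\quad w^n=1-z.
\end{align}
The constraint reads $1-z=t^ny^{dA}$. It has a unique solution $\eta\in\Q[[t]]^r$ with $\eta(0)=(1,\dots,1)$. Define $\delta$ as in \eqref{Nahm-eq}, and let
\[
\Delta=\diag\big((1-z)/z\big),\qquad\Sigma=(1+A\Delta)^{-1}A.
\]
We write $\langle\cdot\rangle_\Sigma$ for the linear functional on polynomials in $X=(X_1,\dots,X_r)$ with $\langle e^{v^\TT X}\rangle_\Sigma=e^{v^\TT\Sigma v/2}$. Set
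\begin{gather}
R_i=\frac{\Delta_{ii}X_i^2}2-\sum_{\substack{j,l\ge0\\ j+l\ge2}}\frac{(nh)^{j-1}(\sqrt hX_i+hB_i)^l}{j!\,l!}\sum_{a=0}^{n-1}\mathsf B_j\Big(\frac an\Big)\Li_{2-j-l}(\zeta^aw_i),\label{R-def}\\
I_\zeta(w;h)=\big\langle e^{R_1+\cdots+R_r}\big\rangle_\Sigma.\nonumber
\end{gather}
The first term of $R_i$ cancels the only term of degree zero in $h$. Hence $I_\zeta=1+O(h)$ is a power series in $h$ whose coefficients are rational functions of $w$. For a nondegenerate solution $y$ we define
\begin{align}\label{Phi-def}
\Phi_y(h)=\delta^{-1/2}\,y^{dB}\,I_1(1-z;h).
\end{align}
The sign of the square root will play no role.

For $b\in(\Z/n\Z)^r$ put
\begin{gather*}
g_b=n^{-r}\sum_{m\bmod n}\zeta^{Q(m)-b^\TT m},\qquad c_\zeta(b)=\prod_i\theta_i^{-b_i}(w_i;\zeta)_{b_i},\\
E_\zeta(h)=\eta^{dB}\sum_{b\bmod n}g_b\,c_\zeta(b)\,I_\zeta(\zeta^bw;h).
\end{gather*}
The factor $c_\zeta(b)$ is well defined because $(w_i;\zeta)_n=\theta_i^n$. From $D_\zeta(\zeta x)/D_\zeta(x)=(1-x)^n/(1-x^n)$ we get the identity of power series
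\begin{align}\label{D-shift}
\prod_iD_\zeta(\zeta^{b_i}w_i)^{1/n}=c_\zeta(b)\prod_iD_\zeta(w_i)^{1/n}.
\end{align}
Finally, for an odd positive integer $k$ prime to $n$, put
\begin{gather}
\rho(w)=\prod_{i=1}^r\prod_{a=1}^{n-1}(1-\zeta^{ka}w_i)^{\lceil ka/n\rceil}=\prod_{i=1}^rD_{\zeta^k}(w_i)^{k/n}D_{\zeta^{-1}}(w_i)^{1/n},\nonumber\\
W_{k,\zeta}(h)=\delta^{-(k+1)/2}\rho(w)\,E_{\zeta^k}(kh)^k\,E_{\zeta^{-1}}(-h).\label{W-def}
\end{gather}

\begin{lemma}\label{lem-expansion}
The expansion of $F(t;q^k)^kF(t;q^{-1})$ at $q=\zeta e^h$ is $W_{k,\zeta}(h)$. The coefficients of $W_{k,\zeta}$ belong to the ring
\[
\Q(\zeta)[t,y^{\pm1},\delta^{-1}]\big/\big(1-y^d-t^ny^{dA}\big).
\]
\end{lemma}

\begin{proof}
Let $\lambda=\log\theta$. For every $m\in\Z_{\ge0}^r$ we have $\zeta^{Q(m)}=\sum_bg_b\zeta^{b^\TT m}$ and
\begin{align}\label{Gauss}
e^{hQ(m)}\prod_it_i^{m_i}=e^{-\lambda^\TT A\lambda/(2h)}\Big\langle e^{-\lambda^\TT X/\sqrt h}\prod_i\big(w_ie^{\sqrt hX_i+hB_i}\big)^{m_i}\Big\rangle_A.
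\end{align}
Summing over $m$ by Euler's identity, which converges $t$-adically, gives
\begin{align}\label{F-integral}
F(t;q)=e^{-\lambda^\TT A\lambda/(2h)}\sum_bg_b\Big\langle e^{-\lambda^\TT X/\sqrt h}\prod_i\frac1{(\zeta^{b_i}w_ie^{\sqrt hX_i+hB_i};q)_\infty}\Big\rangle_A.
\end{align}
Insert \eqref{Poch} and expand in powers $(\sqrt hX_i+hB_i)^l$. The terms with $(j,l)=(0,0)$, $(0,1)$ and $(1,0)$ are respectively
\[
-\frac{\Li_2(1-z_i)}{n^2h},\qquad\Big(\frac{X_i}{\sqrt h}+B_i\Big)\lambda_i,\qquad\log\big(z_i^{-1/2}D_\zeta(\zeta^{b_i}w_i)^{1/n}\big).
\]
The other terms add up to $R_i-\Delta_{ii}X_i^2/2$, evaluated at $\zeta^bw$. Moreover,
\[
\big\langle e^{-X^\TT\Delta X/2}\,\cdot\,\big\rangle_A=\det(1+A\Delta)^{-1/2}\langle\cdot\rangle_\Sigma,\qquad\det(1+A\Delta)\prod_iz_i=\delta.
\]
With \eqref{D-shift} we obtain
\begin{align}\label{F-expansion}
F(t;q)=e^{V/h}\delta^{-1/2}E_\zeta(h)\prod_iD_\zeta(w_i)^{1/n},\quad V=-\frac{\lambda^\TT A\lambda}2-\sum_i\frac{\Li_2(1-z_i)}{n^2}.
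\end{align}
The series $V$ depends on $\zeta$ only through $n$. So the exponentials cancel in $F(t;q^k)^kF(t;q^{-1})$, and the first assertion follows.

The coefficients of $W_{k,\zeta}$ lie in the ring $\Q(\zeta)[t,\eta^{\pm1},\delta^{-1}]$ with the relations \eqref{variables}, because each $1-\zeta^aw_i$ divides the unit $z_i$. It remains to show that they are fixed by the automorphisms $\sigma_e\colon\eta\mapsto\zeta^{e/d}\eta$, where $e\in(\Z/n\Z)^r$. We have $\sigma_ew=\zeta^{Ae}w$ and
\[
\sigma_ec_\zeta(b)=\zeta^{-e^\TT b}\frac{c_\zeta(b+Ae)}{c_\zeta(Ae)},\qquad\zeta^{e^\TT(B-b)}g_b=\zeta^{e^\TT Ae/2}g_{b+Ae}.
\]
Hence $\sigma_eE_\zeta=\zeta^{e^\TT Ae/2}E_\zeta/c_\zeta(Ae)$. Apply this with $(\zeta,e)$ replaced by $(\zeta^k,e/k)$ and by $(\zeta^{-1},-e)$, which define the same automorphism. The roots of unity cancel in \eqref{W-def}. By \eqref{D-shift},
\[
\sigma_e\rho=c_{\zeta^k}(Ae/k)^k\,c_{\zeta^{-1}}(-Ae)\,\rho,
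\]
so the other factors cancel too.
\end{proof}

Now fix a nondegenerate solution. Let $\mathcal Y$ be the set of its Galois conjugates, and let $K$ be a Galois number field containing its coordinates and $\delta^{1/2}$. Fix a multiple $N$ of $30\,d\,|\mathrm{disc}(K)|$ such that $\delta$ and the coordinates are units outside $N$.

For $n$ prime to $kN$ and $y\in\mathcal Y$, we may specialize $W_{k,\zeta}$ at $t=\omega$ and $y$, since $n$ is odd. This gives a series
\[
W_{k,\zeta,y}\in K(\zeta)[[h]]=K(\zeta)[[q-\zeta]],\qquad W_{k,1,y}(h)=\Phi_y(kh)^k\,\Phi_y(-h).
\]
As $K\cap\Q(\zeta)=\Q$, its Galois conjugates are exactly the $W_{k,\zeta',y'}$ with $\zeta'$ of order $n$ and $y'\in\mathcal Y$.

The next lemma is the gluing property of \cite{GSWZ} in our setting. The use of the deformation in $t$ also comes from that paper.

\begin{lemma}\label{lem-glue}
Let $p\nmid kNn$. Fix an embedding $\overline\Q\subset\overline\Q_p$, and let $\varphi\in\mathrm{Gal}(K/\Q)$ be the corresponding Frobenius element. As a series in $q-\zeta$, the series $W_{k,\zeta,y}$ has $p$-integral coefficients. If $\zeta'/\zeta$ has order $p$, its $p$-adic re-expansion at $q=\zeta'$ is $W_{k,\zeta',\varphi(y)}$.
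\end{lemma}

\begin{proof}
Let $\OO$ be the ring of integers of the completion of $K(\zeta')$, with uniformizer $\pi$. Regard $y$ again as a variable, and put
\[
S_n=\OO[t,y^{\pm1},\delta^{-1}]\big/\big(1-y^d-t^ny^{dA}\big).
\]
This ring is \'etale over $\OO[t]$, since the Jacobian in $\log y$ is $(-d)^r\delta$. The ring $S_n/\pi$ is obtained from $(\OO/\pi)[y^{\pm1},\delta^{-1}]$ by adjoining $n$-th roots of the $r$ entries of $(1-y^d)y^{-dA}$. Along the divisor $y_i=1$, the $i$-th entry has a simple zero and the others have order zero. By Eisenstein's criterion $S_n/\pi$ is a domain.

Therefore the expansion map $S_n\to\OO[[t]]$ at the point $t=0$, $y=1$ is injective modulo $\pi$. It follows that $S_n[1/p]\cap\OO[[t]]=S_n$, and that the $p$-adic completion $\widehat S_n$ embeds in $\OO[[t]]$.

Each coefficient of $F(t;q^k)^kF(t;q^{-1})$ is an integral Laurent polynomial in $q^{1/d}$ divided by cyclotomic polynomials. By Lemma \ref{lem-expansion} it has no pole at a root of unity of order $np^s$, $s\ge0$. After cancellation, its denominator is therefore a unit of $\OO[[q-\zeta]]$. Hence
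\[
W_{k,\zeta}=\sum_j\alpha_j(q-\zeta)^j\qquad\text{with}\quad\alpha_j\in S_n.
\]
Writing $W_{k,\zeta'}=\sum_l\alpha_l'(q-\zeta')^l$, we also get
\begin{align}\label{reexpand}
\alpha'_l=\sum_{j\ge l}\binom jl\alpha_j(\zeta'-\zeta)^{j-l}\qquad\text{in }\OO[[t]].
\end{align}

By Hensel's lemma there is a unique $\tilde y\equiv y^p\pmod p$ in $\widehat S_n^{\,r}$ with $1-\tilde y^d=t^{np}\tilde y^{dA}$. The map $S_{np}\to\widehat S_n$ given by $t\mapsto t$, $y\mapsto\tilde y$ is compatible with the expansions in $t$. So \eqref{reexpand} holds in $\widehat S_n[1/p]$. Now specialize at $t=\omega$ and the given solution $y$. By the uniqueness in Hensel's lemma, $\tilde y$ specializes to $\varphi(y)$.
\end{proof}

In the following estimate the precise factor $j!\,n^{2j}$ is essential.

\begin{lemma}\label{lem-bound}
Fix $k$, let $n$ be prime to $kN$, and put $\ell=\log(3n)$. There are numbers $\Omega(\zeta)\ge1$, indexed by the complex roots of unity of order $n$, such that the average of $\log\Omega(\zeta)$ is at most $\ell^C$ and
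\begin{align}\label{arch}
\big|[h^j]W_{k,\zeta,y}\big|\le\Omega(\zeta)\,j!\,(n^2\ell^C)^j\qquad(y\in\mathcal Y,\ j\ge0).
\end{align}
At every place $v$ dividing $N$ we have $|[h^j]W_{k,\zeta,y}|_v\le C^{j+1}$. Here $|\cdot|_v$ extends the usual $p$-adic absolute value, and $C$ is independent of $n$ and $j$. Also $|[h^j]\Phi_y|\le C^{j+1}j!$.
\end{lemma}

\begin{proof}
For each $y$ choose $\eta$ with $\eta^n=y$, independently of $\zeta$. The numbers $\zeta^aw_i$ are the $n$-th roots of the fixed number $1-z_i\ne0,1$. They are equally spaced on a circle, and their distance from $1$ is at least $1/(Cn)$. Thus
\[
\sum_a\max\big(1,|1-\zeta^aw_i|^{-1}\big)\le Cn\ell.
\]
Cauchy's estimate gives $|\Li_{-s}(u)|\le s!\,\big(C\max(1,|1-u|^{-1})\big)^{s+1}$ for $s\ge0$. Also $|\mathsf B_j|\le Cj!$ on $[0,1]$.

Put $\tilde h=n^2h$. The term $(j,l)$ of \eqref{R-def} produces monomials $\tilde h^\nu X_i^\mu$ with $\mu\le l$ and $\nu=j-1+l-\mu/2\ge1/2$. By the above bounds, the coefficient of such a monomial is at most
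\[
n^{1-j-l}\frac{(j+l-2)!}{l!}(Cn\ell)^{j+l-1}\le\ell^{C\nu}j!,\qquad\text{and}\qquad j+\frac\mu2\le\nu+1.
\]
A Gaussian moment of even degree $\mu$ is at most $C^\mu(\mu/2)!$. So an ordered product of $s$ of these monomials, of total degree $J$ in $\tilde h$, contributes to $I_\zeta$ at most
\[
\ell^{CJ}(J+s)!/s!\le\ell^{CJ}2^{J+s}J!.
\]
Here $s\le2J$, and there are at most $C^J$ such products. Hence
\begin{align}\label{I-bound}
\big|[h^J]I_\zeta(\zeta^bw;h)\big|\le J!\,(n^2\ell^C)^J.
\end{align}
The case $n=1$ gives the bound for $\Phi_y$.

Next, $|g_b|\le1$, and $\eta^{dB}$ and $\theta_i^{-b_i}$ ($0\le b_i<n$) are bounded. The polynomial $\rho$ is a product of $kr$ factors of the form $z_i/(w_i;\zeta^k)_b$. To obtain \eqref{arch} it therefore suffices to show that $\max_{b\le n}\big|\log|(w_i;\zeta)_b|\big|$ has average at most $\ell^C$.

The function $a\mapsto\log|1-e^{2\pi\mathrm ia/n}w_i|$ on $\Z/n\Z$ has mean $n^{-1}\log|z_i|$ and total variation $O(\ell)$. Its $m$-th Fourier coefficient is thus $O(\ell/|m|)$ for $0<|m|\le n/2$. If $\zeta=e^{2\pi\mathrm iu/n}$, summing geometric series gives
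\[
\max_{b\le n}\big|\log|(w_i;\zeta)_b|\big|\le C+C\ell\sum_{1\le m\le n/2}\frac1{m\,\|mu/n\|},
\]
where $\|\cdot\|$ is the distance to the nearest integer. As $u$ runs over the units modulo $n$, the number $mu/n$ runs uniformly over the reduced fractions with denominator $n/(m,n)$. So the average of $\|mu/n\|^{-1}$ is $O(\ell^2)$, and the required average is $O(\ell^4)$.

Finally let $v$ lie over $p\mid N$, so that $n$ is a unit at $v$. We have $|1-\zeta^aw_i|_v\ge\min(1,|z_i|_v)$, and $\Li_{-s}(u)$ is an integral polynomial of degree $s+1$ in $1/(1-u)$. Moreover $|\mathsf B_j(a/n)|_v\le p$ and $|1/s!|_v\le p^s$. Hence $|[h^J]I_\zeta|_v\le C^J$. The numbers $g_b$, $\eta^{dB}$, $c_\zeta(b)$ and $\rho$ are bounded at $v$ independently of $n$. This gives the remaining estimate.
\end{proof}

\section{Proofs of the theorems}\label{sec-proof}

We first show that slow growth forces algebraic relations.

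\begin{prop}\label{prop-key}
Let $k\in\{1,3,5\}$ and $W=W_{k,1,y}$.
\begin{enumerate}
\item[(a)] If $|[h^j]W|\le C^{j+1}j!^\beta$ for some $0\le\beta<1$, then the series $W(2^ih)$, $i\ge0$, are algebraically dependent over $\Q(e^h)$.
\item[(b)] If all Galois conjugates of $W$ converge, then $W$ is algebraic over $\Q(e^h)$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $m\ge1$ and $\varepsilon$ with $1/(m+1)<\varepsilon<1$. Suppose that $W(h),W(2h),\dots,W(2^{m-1}h)$ are algebraically independent over $\Q(e^h)$. We will reach a contradiction for suitable $m$ and $\varepsilon$.

(1) \emph{The auxiliary function.} Let $T_0$ be large and $L=\lceil T_0^{1/(m+1)}\rceil$. Consider polynomials $P\in\Z[q,Y_0,\dots,Y_{m-1}]$ of degree less than $T_0$ in $q$ and less than $L$ in each $Y_i$. Put
\[
G_{\zeta,y}(h)=P\big(\zeta e^h,\,W_{k,\zeta,y}(h),\,W_{k,\zeta^2,y}(2h),\dots,W_{k,\zeta^{2^{m-1}},y}(2^{m-1}h)\big).
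\]
By Lemmas \ref{lem-glue} and \ref{lem-bound}, the condition $G_{1,y}=O(h^{T_0})$ amounts to $O(T_0)$ linear equations with integer coefficients of size $e^{O(T_0\log T_0)}$. There are $T_0L^m$ unknowns. Siegel's lemma gives a solution $P\ne0$ whose coefficients have size $e^{O(L\log T_0)}$.

Since $P$ has rational coefficients, the order of vanishing of $G_{\zeta,y}$ at $h=0$ depends only on the order $n$ of $\zeta$. Call it $j(n)$. By the independence assumption $T:=j(1)$ is finite, and $T\ge T_0$. Below, $o(\cdot)$ refers to $T_0\to\infty$ with $m$ and $\varepsilon$ fixed, and is uniform in $n$.

(2) \emph{The product formula.} Let $n\le T^{1-\varepsilon}$ be squarefree and prime to $N$. Assume that $j(n)\le T/n$, and let $\alpha\ne0$ be the leading coefficient of $G_{\zeta,y}$.

By Lemma \ref{lem-bound}, a monomial in the $Y_i$ contributes to the coefficient of $h^s$ at most $s!\,(n^2\ell^C)^s$, times a factor whose logarithm has average $O(L\log^CT)$ over the conjugates. For $s\le T/n$ we have $s!\,n^{2s}\le(Tn)^s$. The coefficient of $h^s$ in a power of $q$ that occurs is at most $T^s/s!$. Thus the average of $\log|\alpha|$ over all complex embeddings is at most
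\begin{align}\label{upper}
j(n)\log(Tn)+O\Big(\frac Tn\log\log T+L\log^CT\Big)=j(n)\log(Tn)+o\Big(\frac{T\log T}n\Big).
\end{align}
The places dividing $N$ contribute $O(j(n)+L)$, which is absorbed in the error term.

Now let $p\nmid N$, and let $v_p$ be any valuation over $p$, normalized by $v_p(p)=1$. An integral power series which vanishes at a point $\zeta'$ of its open unit disc is divisible by $q-\zeta'$, with integral quotient. Two roots of unity whose ratio has order $p$ differ by an element of valuation $1/(p-1)$.

If $p\nmid n$, then by Lemma \ref{lem-glue} the series $G_{\zeta,y}$ is integral in $q-\zeta$ and has $p-1$ further zeros of order $j(np)$. If $p\mid n$, it is the re-expansion of an integral series centred at a root of unity of order $n/p$. Apart from $\zeta$, that series has one zero of order $j(n/p)$ and $p-2$ zeros of order $j(n)$. Therefore
\begin{align}\label{lower}
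v_p(\alpha)\ge j(np)\quad(p\nmid n),\qquad v_p(\alpha)\ge\frac{j(n/p)+(p-2)j(n)}{p-1}\quad(p\mid n).
\end{align}
We have $\sum_{p\mid n}\log p=\log n$ and $\sum_{p\mid n}\frac{\log p}{p-1}=O(\log\log T)$. So the product formula, with \eqref{upper} and \eqref{lower}, gives
\begin{align}\label{balance}
\sum_{p\nmid nN}j(np)\log p+\sum_{p\mid n}\frac{j(n/p)\log p}{p-1}\le j(n)\log T+o\Big(\frac{T\log T}n\Big).
\end{align}

For $n=1$ we can do better. In case (a), at least one embedding of $K$ satisfies $\log|\alpha|\le\beta T\log T+O(T)$. In case (b), all embeddings satisfy $\log|\alpha|\le O(T)$. Hence for $n=1$ the right side of \eqref{balance} may be replaced by $(1-\kappa+o(1))T\log T$, where
\[
\kappa=\frac{1-\beta}{[K:\Q]}\quad\text{in case (a)},\qquad\kappa=1\quad\text{in case (b)}.
\]

(3) \emph{A weighted graph.} Take as vertices the squarefree integers $n\le T$ prime to $N$. Join $n$ and $np$ by an edge of weight
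\[
c(n,np)=c(np,n)=\frac{\log p}{np\log T}.
\]
By Mertens' estimate $\sum_{p\le x}(\log p)/p=\log x+O(1)$,
\begin{align}\label{degree}
\sum_{n'}c(n,n')=\frac{\log n+\log(T/n)+O(\log\log T)}{n\log T}=\frac{1+o(1)}n.
\end{align}
Put $u(n)=\min(1,nj(n)/T)$, so that $u(1)=1$. For every vertex $n\le T^{1-\varepsilon}$ we have
\begin{align}\label{super}
\sum_{n'}c(n,n')u(n')\le\frac{u(n)+o(1)}n-\kappa\,\mathbf 1_{n=1}.
\end{align}
This follows from step (2) if $j(n)\le T/n$, and from \eqref{degree} otherwise.

(4) \emph{Proof of} (b). Take $m=1$ and $\varepsilon=2/3$. For $n=1$, inequality \eqref{super} says that
\[
\sum_{p\le T,\ p\nmid N}u(p)\frac{\log p}p=o(\log T).
\]
For $n=p\le T^{1/3}$, the edge from $p$ to $1$ alone gives $u(p)\ge\log p/\log T-o(1)$. So the same sum is at least $(\frac1{18}-o(1))\log T$, a contradiction.

(5) \emph{Proof of} (a). Here $\kappa$ may be very small, and we need the whole graph. We use the standard energy inequality for a positive supersolution. Let $v=1+u$. Let $\chi$ be a real function on the vertices, supported on $n\le T^{1-\varepsilon}$, with $\chi(1)=1$. From
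\[
2\chi(n)\chi(n')\le\chi(n)^2\frac{v(n')}{v(n)}+\chi(n')^2\frac{v(n)}{v(n')},
\]
together with \eqref{degree} and \eqref{super}, we obtain
\begin{align}\label{energy}
\sum_{\text{edges}}c(n,n')\big(\chi(n)-\chi(n')\big)^2&\ge\sum_n\chi(n)^2\sum_{n'}c(n,n')\Big(1-\frac{v(n')}{v(n)}\Big)\nonumber\\
&\ge\frac\kappa2-o(1)\sum_n\frac{\chi(n)^2}n.
\end{align}

It remains to find a $\chi$ of small energy. Let $T^{s(n)}$ be the least prime factor of $n$, with $s(1)=1$. Put $a=\frac12\log(1/\varepsilon)$ and assume $a\ge1$. For $n\le T^{1-\varepsilon}$ define
\[
\chi(n)=\max\Big(0,\,1+\frac{\log s(n)}a\Big).
\]
In the rest of the proof the constants implied by $\ll$ are absolute. By Mertens' theorem, for large $T$,
\begin{align}\label{mass}
\sum_{s(n)\ge\sigma}\frac1n\le\prod_{T^\sigma\le p\le T}\Big(1+\frac1p\Big)\ll\frac1\sigma\qquad(e^{-a-1}\le\sigma\le1).
\end{align}
In particular $\sum\chi(n)^2/n\ll e^a$, which is bounded as $T\to\infty$.

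An edge $\{n,np\}$ with $n\le T^{1-\varepsilon}<np$ has $T^{1-\varepsilon}/n<p\le T/n$. These edges contribute at most
\[
(\varepsilon+o(1))\sum_n\frac{\chi(n)^2}n\ll\sqrt\varepsilon.
\]
An edge with $np\le T^{1-\varepsilon}$ contributes only if $s(n)\ge e^{-a}$ and $p<T^{s(n)}$. For a given $n$, these edges contribute at most
\[
\frac1{a^2n\log T}\sum_{p<T^{s(n)}}\frac{\log p}p\log^2\Big(\frac{s(n)\log T}{\log p}\Big)\ll\frac{s(n)}{a^2n}.
\]
By \eqref{mass}, each range $e^{-i-1}<s(n)\le e^{-i}$ with $0\le i\le a$ contributes $\ll1$ to $\sum s(n)/n$.

Hence \eqref{energy} gives $\kappa\ll\sqrt\varepsilon+1/a$. Since $\kappa$ does not depend on $m$ or $\varepsilon$, this is false when $\varepsilon$ is small enough and $m>1/\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main-2}]
Write $\Phi=\Phi_y$. The two alternatives exclude each other, and by Lemma \ref{lem-bound} the upper limit in (ii) is at most $1$. Suppose that it is less than $1$.

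For $k\in\{1,3,5\}$, the series $W_k(h)=\Phi(kh)^k\Phi(-h)$ then satisfies the hypothesis of Proposition \ref{prop-key}(a). The resulting relation has rational coefficients, so it holds for every conjugate of $W_k$. By Lemmas \ref{lem-Maillet} and \ref{lem-bound}, all these conjugates converge. By Proposition \ref{prop-key}(b), $W_k$ is algebraic over $\Q(e^h)$.

(1) We show that $W_k$ is rational in $x=e^{h/M}$ for some $M$. Choose $M$ so that the degree of $W_k$ over $K^c(x)$ is as small as possible. Let $P(x,Y)\in K^c[x,Y]$ be its irreducible equation. By minimality, $P(x^l,Y)$ is irreducible for every $l\ge1$.

Let $p\nmid MN$ and let $\zeta$ have order $p$. By Lemma \ref{lem-glue} we may evaluate the identity $P(x,W_k)=0$ $p$-adically at $q=\zeta$. We find that $P(\zeta^{1/M},Y)$ has the root $W_{k,\zeta,\varphi(y)}(0)\in K^c$. Lemma \ref{lem-DZ} forces $\deg_YP=1$. We take a common $M$ for $k=1,3,5$.

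(2) We pass from $W_k$ to $\Phi$. Let $\psi=x\frac{d}{dx}\log\Phi\in\C[[h]]$, and define commuting operators by
\[
(\mathcal M_k\psi)(x)=k^2\psi(x^k)-\psi(x)\qquad(k=3,5).
\]
Since $W_k/W_1=\Phi(kh)^k/\Phi(h)$, we have
\[
\mathcal M_k\psi=r_k:=x\frac d{dx}\log\frac{W_k}{W_1}\in\C(x),\qquad\mathcal M_3r_5=\mathcal M_5r_3.
\]
Each $r_k$ is regular at $0$ and $\infty$, and $r_k\,dx/x$ has only simple poles, with integer residues.

The operators $\mathcal M_k$ are invertible on $\C[[x]]$. Thus $\psi_0=\mathcal M_3^{-1}r_3=\mathcal M_5^{-1}r_5$ is a well defined element of $\C[[x]]$, and it is rational by Lemma \ref{lem-AB}. It is regular at $\infty$ because $r_3$ is. A multiple pole of $\psi_0$ at $\alpha\ne0$ would force multiple poles at all cube roots of $\alpha$, and hence infinitely many poles. So the poles of $\psi_0$ are simple. The kernel of $\mathcal M_3$ on $\C((h))$ is spanned by $h^{-2}$. It follows that $\psi=\psi_0$.

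Let $\nu(\alpha)$ be the residue of $\psi_0\,dx/x$ at $\alpha\ne0$. Then $k\nu(\alpha^k)-\nu(\alpha)\in\Z$. For large $j$, some $k^j$-th root of $\alpha$ is not a pole, and so $k^j\nu(\alpha)\in\Z$. Using both $k=3$ and $k=5$ we get $\nu(\alpha)\in\Z$. Also $8\psi_0(0)=r_3(0)\in\Z$. Integrating, we see that $\Phi$ is a rational function of $x^{1/8}$. Replace $M$ by $8M$. As $\Phi\in K[[h]]$, we then have $\Phi\in K(x)$.

(3) We prove the torsion statement. By \eqref{Nahm-eq}, the symmetry of $A$ and the choice of $d$, we have $\sum_i(1-z_i)\wedge z_i=0$ in $\bigwedge^2K^\times$. So $\xi'=\sum_i[1-z_i]$ lies in $\mathcal B(K)$.

Let $p$ be large and let $\zeta$ have order $p$. We apply Lemma \ref{lem-glue} with $k=2p-1$ and $n=1$ to the solution $y_0=\varphi^{-1}(y)$. Up to sign, $\Phi_{y_0}$ is a conjugate of $\Phi$. So $\Phi_{y_0}=U(x)$, where $U$ belongs to a fixed finite subset of $K(x)$. For large $p$, the numerator and the denominator of $U$ are $p$-integral and are units at $x=1$.

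Evaluating $W_{k,1,y_0}=U(x^k)^kU(x^{-1})$ at $q=\zeta^{-1}$ therefore gives the nonzero number $U(\zeta^{1/M})^{2p}$. By Lemma \ref{lem-glue} and \eqref{W-def},
\[
U(\zeta^{1/M})^{2p}=W_{k,\zeta^{-1},y}(0)=\delta^{-p}E_\zeta(0)^{2p}\prod_iD_\zeta(w_i)^2.
\]
Here $\eta^p=y$ and $w_i^p=1-z_i$, so $E_\zeta(0)$ lies in the field $H$ of Lemma \ref{lem-CGZ}. As $p$ is odd, $\prod_iD_\zeta(w_i)\in H^{\times p}$.

By Lemma \ref{lem-CGZ}, $\xi'$ is divisible by all large primes in a finitely generated group, and so it is torsion. Since $[z_i]+[1-z_i]$ is torsion, so is $\sum_i[z_i]$.

Finally, if $\operatorname{Im}z_i>0$ for all $i$, then the Bloch--Wigner dilogarithm of $\sum_i[z_i]$ is positive. This element is then not torsion, and (ii) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main-1}]
Take $\omega=(1,\dots,1)$ and let $y$ be the positive $d$-th root of $z$. Since $A$ is positive definite, $\delta>0$. We check that the series in \eqref{asymp} is $\Phi_y$.

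For $n=1$, $t=\omega$ and small $h<0$, formulas \eqref{Gauss} and \eqref{F-integral} hold as convergent Gaussian integrals over $\mathbb R^r$, with $w=1-z$. As $\sqrt h$ is imaginary, the absolute value of the function inside $\langle\cdot\rangle_A$ in \eqref{F-integral} is largest at $X=0$. So the region $|X|>|h|^{-1/10}$ is negligible to all orders. On the remaining region, \eqref{Poch} is a uniform asymptotic expansion by the Euler--Maclaurin formula.

Hence \eqref{F-expansion} holds asymptotically, with $V=-\Lambda$. Thus $\Phi=\Phi_y$, and Theorem \ref{thm-main-2} applies. If $\xi_A$ is torsion, then $\Lambda\in\pi^2\Q$ by the functional equations of the Rogers dilogarithm \cite{Zagier}.
\end{proof}

\end{document}
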